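\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\K}{{\mathbb K}}
\renewcommand{\L}{{\mathbb L}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\gerp}{\mathfrak{p}}
\newcommand{\gera}{\mathfrak{a}}
\DeclareMathOperator{\disc}{disc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\title{Profinite zeros of linear recurrences and\\ exponential Diophantine equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
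Skolem conjectured that a purely exponential equation which is soluble to every modulus is soluble in integers. We bound the number of residue classes of exponents that survive the congruence conditions. Let $N=\operatorname{lcm}(1,\ldots,y)$. For every simple non-degenerate linear recurrence sequence, and for every three-term unit equation, over any number field, at most $(\log N)^{O(1)}$ classes modulo~$N$ survive, and primes of norm $(\log N)^{O(1)}$ suffice to remove the rest. We also obtain results for arbitrary purely exponential equations in any number of variables. The proofs use the recently obtained zero-free half-plane for Dedekind zeta functions. The conjecture itself is not proved.
\end{abstract}

{\footnotesize
\tableofcontents
}

\section{Introduction}

Throughout this article $\K$ is a number field. A \textit{power sum} in $r\ge1$ variables is a map $U:\Z^r\to\K$ of the form
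\begin{equation}
\label{eu}
U(n)=a_1\alpha_1^n+\cdots+a_s\alpha_s^n,\qquad \alpha_i^n:=\alpha_{i1}^{n_1}\cdots\alpha_{ir}^{n_r},
\end{equation}
where $s\ge2$ and $a_i,\alpha_{ij}\in\K^\times$. If $r=1$ and the $\alpha_i$ are distinct, then $U$ is a \textit{simple linear recurrence sequence} (LRS); it is \textit{non-degenerate} if no quotient $\alpha_i/\alpha_j$ with $i\ne j$ is a root of unity. We fix a finite set~$S$ of primes of~$\K$ outside which all the $a_i$ and $\alpha_{ij}$ are units.

\subsection{Local zeros and Skolem's conjecture}

The oldest way to show that $U$ has no zero is to find a modulus to which it has none. Skolem~\cite{Sk37} conjectured that this always works: if $U$ has a zero modulo every non-zero ideal coprime to~$S$, then it has a zero in~$\Z^r$. This is known as the \textit{exponential local-global principle}. It underlies the algorithm of~\cite{BLNOPW22} for finding the zeros of an LRS, and its three-term case is closely related to the Brauer--Manin obstruction for integral points on curves~\cite{HV10}.

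Schinzel~\cite{Sc77} proved the conjecture for simple LRS of order~$2$, and Bartolome, Bilu and Luca~\cite{BBL13} for those whose roots generate a group of rank~$1$. Bert\'ok and Hajdu~\cite{BH16} proved a version of it for almost all constant terms. Bilu, Luca, Nieuwveld, Ouaknine and Worrell~\cite{BLNOW24} studied the $p$-adic zeros of an LRS that happen to be rational numbers. They showed that these come from vanishing sums twisted by roots of unity, and that a non-degenerate LRS has finitely many such \textit{twisted rational zeros}. Bacik~\cite{Ba26} answered their local-global questions and, assuming the $p$-adic Schanuel conjecture, deduced a local-global principle for common zeros of two coprime LRS. Decidability of the existence of a zero of an LRS has just been announced~\cite{Bac26,JH26}, by methods which do not yield Skolem's conjecture.

We are concerned with all the local solutions of a single equation, with no rationality assumption on them. For $x\ge1$ set
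$$
\ZZ(x):=\{n\in\Z^r:\ U(n)\equiv0\pmod\gerp\ \text{ for every $\gerp\notin S$ with $\NN\gerp\le x$}\},
$$
where $\NN\gerp$ is the absolute norm. The residue of $U(n)$ modulo~$\gerp$ depends only on $n$ modulo $\NN\gerp-1$, so it is defined for $n\in\widehat\Z^r$ too. We say that $\nu\in\widehat\Z^r$ is a \textit{profinite zero} of~$U$ if $U(\nu)\equiv0\pmod\gerp$ for all $\gerp\notin S$. By compactness, the hypothesis of Skolem's conjecture provides a profinite zero. For every $x$ and~$N$, a profinite zero is congruent modulo~$N$ to an element of $\ZZ(x)$. For an integer $y\ge2$ write
$$
N_y:=\operatorname{lcm}(1,2,\ldots,y)=e^{(1+o(1))y}.
$$

\begin{question}
\label{qmain}
How many of the $N_y^r$ residue classes modulo $N_y$ contain a profinite zero of~$U$? How many primes are needed to eliminate the other classes?
\end{question}

Heuristics and experience with the Mordell--Weil sieve \cite{BS10,Po06} suggest that very few classes survive. The difficulty is that the conditions at different primes are not independent, since the numbers $\NN\gerp-1$ have common factors.

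\subsection{Results}

Call a partition $\PP$ of $\{1,\ldots,s\}$ \textit{admissible} if each of its blocks has at least two elements, and set
$$
G_\PP:=\{n\in\Z^r:\ \alpha_i^n=\alpha_j^n\ \text{ whenever $i,j$ lie in the same block of $\PP$}\}.
$$
All partitions below are admissible. By Laurent's theorem~\cite{La84}, the integral zeros of $U$ form a finite union of cosets of the groups~$G_\PP$. We call $U$ \textit{rigid} if all these groups are trivial.

\begin{example}
\label{exrigid}
A simple non-degenerate LRS is rigid. So is the power sum $a\gamma_1+b\gamma_2-1$, where $(\gamma_1,\gamma_2)$ runs over a subgroup of $\K^\times\times\K^\times$ identified with~$\Z^r$: the only admissible partition has one block.
\end{example}

For rigid power sums, both quantities in Question~\ref{qmain} can be taken polynomial in~$y$, in the following strong sense.

\begin{theorem}
\label{thrigid}
Let $U$ be rigid. There is a constant~$C$, depending only on $\K$ and the $\alpha_{ij}$, such that for every integer $y\ge\max\{2,\#S\}$ there exists a positive integer $Q\le y^C$ with the following property: the elements of $\ZZ(y^C)$ lying in any one residue class modulo~$Q$ occupy at most $C$ residue classes modulo~$N_y$.

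In particular, $\ZZ(y^C)$ meets at most $Cy^{rC}$ residue classes modulo~$N_y$.
\end{theorem}

\begin{corollary}
\label{cor}
The profinite zeros of a simple non-degenerate LRS, or of a unit equation as in Example~\ref{exrigid}, lie in $(\log N_y)^{O(1)}$ residue classes modulo~$N_y$ as $y\to\infty$.
\end{corollary}

Thus Skolem's conjecture holds for the restriction of $U$ to each class modulo~$N_y$, with $(\log N_y)^{O(1)}$ possible exceptions. We know of no earlier bound of this strength, even for all LRS of order~$3$. The range of primes in Theorem~\ref{thrigid} is best possible apart from the value of~$C$. Indeed, $\ZZ(y)$ is a union of classes modulo~$N_y$, so, unless it is empty, it meets exponentially many classes modulo~$N_{2y}$.

Without rigidity one has to count cosets. The next theorem applies to every power sum, and in particular to unit equations in any number of unknowns.

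\begin{theorem}
\label{thgen}
Let $U$ be any power sum. There is a constant~$C$, depending only on $\K$ and the $\alpha_{ij}$, such that for every integer $y\ge\max\{2,\#S\}$ the following hold.
\begin{enumerate}
\item
\label{ibox}
The elements $n$ of $\ZZ(y^C)$ with $\max_j|n_j|\le e^y$ are covered by at most $y^C$ cosets of the groups~$G_\PP$.
\item
\label{iall}
The whole of $\ZZ(y^C)$ is covered by at most $y^{C\log y}$ cosets of the groups $G_\PP+N_y\Z^r$.
\end{enumerate}
\end{theorem}

Two limitations should be stated. First, these theorems do not prove Skolem's conjecture, nor the finiteness of the set of profinite zeros. Second, one input is very recent: the zero-free half-plane for Dedekind zeta functions from the preprint~\cite{Li26}, stated below as Theorem~\ref{thliu}. It is a weak form of the Generalized Riemann Hypothesis. All the other inputs are classical.

Our starting point is the twisting phenomenon of~\cite{BLNOW24}, applied to the difference of two local zeros. If $\NN\gerp=mk+1$ and two zeros modulo~$\gerp$ are congruent modulo~$k$, then their terms differ modulo~$\gerp$ by $m$th roots of unity. When $m$ is much smaller than~$k$, for most primes the resulting equations in roots of unity lift to characteristic~$0$, and so have boundedly many non-degenerate solutions. In Section~\ref{scontrol} we combine this with Kummer theory and a second moment argument. The outcome is that, for each~$D$, the residue of a local zero modulo a random larger integer nearly determines its residue modulo~$D$, with probability bounded away from~$0$. In Section~\ref{sproofs} we apply this twice, at two scales, to find one modulus that serves all small $D$ at once.

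\section{Preliminaries}

From now on, constants (including those implied by $O$, $\ll$ and $\asymp$) depend only on $\K$ and the $\alpha_{ij}$, unless stated otherwise. We write $\mu_m$ for the group of $m$th roots of unity, $\zeta_m$ for a generator of it, and $\mu_\K$ for the group of roots of unity in~$\K$.

\subsection{Removing torsion}
\label{sstors}

Let $\Gamma$ be the group of all $\gamma\in\K^\times$ having a positive power in the group generated by the $\alpha_{ij}$. By Dirichlet's $S$-unit theorem it is finitely generated, so $\Gamma=\mu_\K\times\Lambda$ with $\Lambda$ free, of rank $\rho$ say. Let $w:=\#\mu_\K$. Then $\alpha_{ij}^w\in\Lambda$.

It suffices to prove our theorems for the $w^r$ power sums $n\mapsto U(n_0+wn)$, where $n_0\in\{0,\ldots,w-1\}^r$. Indeed, their groups $G'_\PP$ satisfy $wG'_\PP\subset G_\PP$, and in Theorem~\ref{thrigid} one takes for $Q$ the product of $w$ and the $w^r$ moduli obtained. We therefore assume from now on that
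$$
\alpha_{ij}\in\Lambda\qquad\text{for all $i,j$}.
$$
For a partition $\PP$, let $\phi_\PP:\Z^r\to\Z^e$ be the homomorphism that lists the coordinates, in a fixed basis of~$\Lambda$, of all the quotients $\alpha_i^n/\alpha_j^n$ with $i,j$ in the same block. Its kernel is~$G_\PP$.

\subsection{Powers in cyclotomic extensions}

We use the following theorem of Chevalley~\cite{Ch51} and Bass~\cite{Ba65}, in the form given in \cite[Theorem~4.1]{BLNOW24}.

\begin{theorem}[Chevalley, Bass]
\label{thcb}
There is a positive integer $\kappa$, depending on~$\K$, such that for every $m\ge1$ an element of $\K$ which is a $\kappa m$th power in $\K(\zeta_{\kappa m})$ is an $m$th power in~$\K$.
\end{theorem}

\begin{lemma}
\label{lkummer}
Let $q$ be a power of a prime~$\ell$, let $q\mid m$, and let $\beta\in\Lambda\smallsetminus\Lambda^\ell$. Then $[\K(\zeta_m,\beta^{1/q}):\K(\zeta_m)]\ge q/\kappa$.
\end{lemma}

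\begin{proof}
By Kummer theory the degree is $q/v$, where $v\mid q$ and $\beta$ is a $v$th power in $\K(\zeta_m)$. Then $\beta^{\kappa m/v}$ is a $\kappa m$th power in $\K(\zeta_{\kappa m})$, so it equals $\gamma^m$ with $\gamma\in\K$. Clearly $\gamma\in\Gamma$. Projecting to $\Lambda$, we find $\beta^\kappa\in\Lambda^v$. As $v$ is a power of $\ell$ and $\beta\notin\Lambda^\ell$, this gives $v\mid\kappa$.
\end{proof}

\subsection{Counting primes}

A zero-free half-plane for Dirichlet $L$-functions was obtained by OpenAI~\cite{OAI26}. We need its extension to all number fields, due to Liu \cite[Theorem~17.1]{Li26}.

\begin{theorem}[Liu]
\label{thliu}
There is an absolute constant $B<1$ such that, for every number field~$\L$, the Dedekind zeta function $\zeta_\L$ has no zero with real part exceeding~$B$.
\end{theorem}

\begin{lemma}
\label{lprimes}
There is a constant $A_0$ such that the following holds for $m\ge1$ and $x\ge(2m)^{A_0}$. Let $\Pi(m,x)$ be the set of primes of $\K$ whose norm is a prime number $p\equiv1\pmod m$ with $x<p\le2x$. Then
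$$
\#\Pi(m,x)\asymp\frac{x}{\varphi(m)\log x}.
$$
Moreover, for $q$ and $\beta$ as in Lemma~\ref{lkummer}, the proportion of $\gerp\in\Pi(m,x)$ modulo which $\beta$ is a $q$th power is at most $c_1/q$, where $c_1$ is a constant.
\end{lemma}

\begin{proof}
For a number field $\L$ put $\Delta_\L:=[\L:\Q]+\log|\disc\L|$. The number of non-trivial zeros of $\zeta_\L$ with imaginary part in $[T,T+1]$ is $O(\Delta_\L\log(|T|+3))$, with an absolute constant. Let $f$ be a smooth function with compact support in $(0,\infty)$. The explicit formula (see \cite[Chapter~5]{IK04}) and Theorem~\ref{thliu} give, for $x\ge2$,
$$
\sum_{\mathfrak P}\sum_{j\ge1}(\log\NN\mathfrak P)\,f(\NN\mathfrak P^j/x)=x\int_0^\infty f(u)\,du+O(x^B\Delta_\L),
$$
where $\mathfrak P$ runs over the primes of $\L$ and the implied constant depends only on~$f$. The terms in which $\NN\mathfrak P^j$ is not a prime number contribute $O(\Delta_\L x^{1/2}\log x)$. Take for $f$ a fixed minorant and a fixed majorant of the indicator function of $(1,2]$, both non-negative and non-zero. We find that $\L$ has $\asymp x/\log x$ primes whose norm is a prime number in $(x,2x]$, as soon as $x$ exceeds a suitable absolute power of $2\Delta_\L$.

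We apply this with $\L=\K(\zeta_m)$ and with $\L=\K(\zeta_m,\beta^{1/q})$. Both fields are Galois over~$\K$ and have degree $d_\L\ll m^2$ over~$\Q$. The prime numbers ramified in them divide $mm_0$, where $m_0$ depends only on $\K$ and~$\Lambda$. The standard bound for the different \cite[Chapter~III, \S6]{Se79} gives
$$
\log|\disc\L|\le d_\L\sum_{p\mid mm_0}(\log p+\log d_\L),
$$
so $\Delta_\L\ll m^3$, uniformly in~$\beta$. Hence the estimate above applies if $A_0$ is large, and we may also assume $x>mm_0$. It follows that $\K$ has $\asymp x/([\L:\K]\log x)$ primes of prime norm in $(x,2x]$ that split completely in~$\L$. For the first field these are the elements of $\Pi(m,x)$; for the second, they are the elements modulo which $\beta$ is a $q$th power. We conclude by Lemma~\ref{lkummer}, since $[\K(\zeta_m):\K]\asymp\varphi(m)$.
\end{proof}

Put $\psi(n):=n/\varphi(n)$. This depends only on the set of prime divisors of~$n$, and $\psi(n)\le\psi(nn')\le\psi(n)\psi(n')$. We will use the elementary estimate $\sum_{n\le y}\psi(n)^6\ll y$ and the following case of the upper bound sieve \cite[Theorem~2.3]{HR74}: for distinct positive integers $m,m'$ and $X\ge2$,
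\begin{equation}
\label{esieve}
\#\{1\le k\le2X:\ \text{$mk+1$ and $m'k+1$ are prime}\}\ll\psi\bigl(mm'|m-m'|\bigr)^2\frac{X}{(\log X)^2},
\end{equation}
with an absolute constant.

\subsection{Equations in roots of unity modulo a prime}

A solution of $b_1\xi_1+\cdots+b_j\xi_j=0$ is \textit{non-degenerate} if no non-empty proper sub-sum vanishes. In characteristic~$0$, Schlickewei~\cite{Sc96} bounded the number of such solutions in roots of unity independently of the coefficients. We quote the bound of Evertse~\cite{Ev99}.

\begin{theorem}[Evertse]
\label{thev}
For $j\ge2$ and $b_1,\ldots,b_j\in\C^\times$, the equation $b_1\xi_1+\cdots+b_j\xi_j=0$ has, up to proportionality, at most $j^{3j^2}$ non-degenerate solutions in roots of unity.
\end{theorem}

Call a prime number \textit{$m$-exceptional} if it divides the norm from $\Q(\zeta_m)$ to $\Q$ of a non-zero determinant of order at most~$s$ with entries in~$\mu_m$. There are at most $sm^{s^2}$ such determinants, and each norm has absolute value at most $(s!)^m$. Hence the number of $m$-exceptional primes is $O(m^{s^2+1})$.

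\begin{lemma}
\label{llift}
Let $p\equiv1\pmod m$ be a prime which is not $m$-exceptional. Let $2\le j\le s$ and $b_1,\ldots,b_j\in\F_p^\times$. Then the equation $b_1\xi_1+\cdots+b_j\xi_j=0$ has, up to proportionality, at most $s^{3s^2}$ non-degenerate solutions in $m$th roots of unity of~$\F_p$.
\end{lemma}

\begin{proof}
We may assume that there is such a solution. Reduction modulo a fixed prime of $\Q(\zeta_m)$ above $p$ identifies $\mu_m$ with the $m$th roots of unity of~$\F_p$. Lift all the non-degenerate solutions to~$\mu_m^j$. Let $V\subset\C^j$ be the span of the lifts, and $\overline V\subset\F_p^j$ the span of the solutions themselves. Since $p$ is not $m$-exceptional, $\dim V=\dim\overline V$.

For a lift $\xi$ and a non-empty proper subset $J$ of $\{1,\ldots,j\}$, let $\xi_J$ be obtained from $\xi$ by replacing the coordinates outside $J$ by~$0$. We claim that $\xi_J\notin V$. Otherwise the matrix whose rows are the lifts and $\xi_J$ has rank $\dim V$, so its reduction has rank at most $\dim\overline V$. Then the reduction of $\xi_J$ lies in~$\overline V$ and satisfies the equation, contrary to non-degeneracy.

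There are finitely many vectors $\xi_J$, so some complex linear form vanishes on $V$ and on none of them. Taking $\#J=1$, we see that its coefficients are non-zero. The lifts are non-degenerate zeros of this form, and Theorem~\ref{thev} applies.
\end{proof}

\section{Controlling one modulus by another}
\label{scontrol}

Let $b$ be the number of admissible partitions, and put
$$
t_0:=\rho+2,\qquad t:=bt_0.
$$
Fix a positive integer $c\ge2^{t+2}c_1^{t_0}$, where $c_1$ is the constant of Lemma~\ref{lprimes}.

\subsection{Separating primes}

Let $D$ be a positive integer. Consider a $t_0$-tuple of primes of $\K$ outside~$S$ whose norms are prime numbers congruent to $1$ modulo~$D$. Call it \textit{$D$-separating} if there do not exist a prime~$\ell$, a power $q>c$ of $\ell$ dividing~$D$, and an element $\beta\in\Lambda\smallsetminus\Lambda^\ell$ which is a $q$th power modulo every prime of the tuple.

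\begin{lemma}
\label{lsep}
If $\gamma\in\Lambda$ is congruent to $1$ modulo every prime of a $D$-separating tuple, then $\gamma^{c!}\in\Lambda^D$.
\end{lemma}

\begin{proof}
Assume $\gamma\ne1$, and let $\ell^a$ be a prime power exactly dividing~$D$. Write $\gamma=\beta^{\ell^u}$ with $\beta\in\Lambda\smallsetminus\Lambda^\ell$. Suppose that $u<a$ and put $q:=\ell^{a-u}$. For each prime $\gerp$ of the tuple, $\ell^u$ divides $(\NN\gerp-1)/q$. Hence $\beta^{(\NN\gerp-1)/q}\equiv1\pmod\gerp$, which means that $\beta$ is a $q$th power modulo~$\gerp$. Therefore $q\le c$, and $q\mid c!$. In all cases $\gamma^{c!}\in\Lambda^{\ell^a}$, and the lemma follows.
\end{proof}

\begin{proposition}
\label{prcover}
There is an integer constant $M$ with the following property. Let $\gerp_1,\ldots,\gerp_t\notin S$ be primes whose norms are prime numbers $p_j=m_jk_j+1\le x$, where $m_j,k_j$ are positive integers. Assume that $D\mid m_j$ and $p_j$ is not $m_j$-exceptional for each~$j$, and that every sub-tuple of length $t_0$ is $D$-separating. Then the intersection of $\ZZ(x)$ with any residue class modulo $k_1\cdots k_t$ is covered by at most $M$ cosets of the groups $G_\PP+D\Z^r$.
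\end{proposition}

\begin{proof}
Fix $n_0$ in the class, and let $n\in\ZZ(x)$ belong to the class too. Fix~$j$. Since $k_j$ divides $n-n_0$, the residues $\xi_i$ of $\alpha_i^{n-n_0}$ modulo $\gerp_j$ are $m_j$th roots of unity, and
$$
\sum_{i=1}^s(a_i\alpha_i^{n_0})\,\xi_i\equiv0\pmod{\gerp_j}.
$$
Split this sum into minimal vanishing sub-sums. No term is zero, so the resulting partition is admissible. The \textit{$j$th label} of $n$ is this partition together with the proportionality class of $(\xi_i)_{i\in I}$ for each block~$I$. The coefficients $a_i\alpha_i^{n_0}$ do not depend on~$n$, so by Lemma~\ref{llift} the $j$th label takes at most $bs^{3s^3}$ values.

It remains to cover the set of $n$ having $t$ prescribed labels. Some partition $\PP$ occurs in at least $t_0$ of these labels. Let $n,n'$ have the prescribed labels, put $h:=n-n'$, and let $i,i'$ lie in one block of~$\PP$. Then $\alpha_i^h/\alpha_{i'}^h$ is congruent to $1$ modulo the corresponding $t_0$ primes. By Lemma~\ref{lsep}, $h$ belongs to the group
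$$
\{h\in\Z^r:\ c!\,\phi_\PP(h)\equiv0\pmod D\}.
$$
This group contains $G_\PP+D\Z^r$ with index $\prod_\iota\gcd(e_\iota,D)\le\prod_\iota e_\iota$, where the $e_\iota$ are the non-zero invariant factors of $c!\,\phi_\PP$. This bound is independent of~$D$, which completes the proof.
\end{proof}

Given $x$, we say that a positive integer $Q$ \textit{controls}~$D$ if the intersection of $\ZZ(x)$ with every residue class modulo $Q$ is covered by at most $M$ cosets of the groups $G_\PP+D\Z^r$. If $Q$ controls~$D$, then so does every multiple of~$Q$.

\subsection{A density result}

The next proposition is the core of the article. What matters is that the distribution of the random modulus does not depend on~$D$. The idea of looking for many primes $mk+1$ with a common~$k$ goes back to Prachar~\cite{Pr55}, see also~\cite{EPS91}; the second moment argument is of the kind used by Erd\H{o}s and Odlyzko~\cite{EO79}.

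\begin{proposition}
\label{prdensity}
There are constants $A\in\Z_{>0}$, $\theta\in(0,1)$ and $y_0$ with the following property. Let $y\ge\max\{y_0,\#S\}$ be an integer, $X:=y^A$ and $x\ge y^{A+3}$. Choose integers $k_1,\ldots,k_t$ independently and uniformly in $[X,2X)$. Then, for each positive integer $D\le y$, the product $k_1\cdots k_t$ controls $D$ with probability at least~$\theta$.
\end{proposition}

\begin{proof}
Take $A\ge\max\{3A_0,\,2s^2+3\}$. Let $\Omega$ be the set of pairs $(d,\gerp)$ with
$$
1\le d\le y,\qquad\gerp\in\Pi(Dd,\,DdX).
$$
For such a pair we write $m:=Dd\le y^2$ and $\NN\gerp=mk+1$, and we call $k$ its \textit{cofactor}. We have $X\le k<2X$ and $\NN\gerp\le2y^{A+2}\le x$. By Lemma~\ref{lprimes}, each $d$ occurs in $\asymp\psi(Dd)X/\log X$ pairs. Hence
\begin{equation}
\label{efirst}
\#\Omega\asymp\lambda X,\qquad\text{where}\quad\lambda:=\frac{\psi(D)\,y}{\log X}.
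\end{equation}
We take $y_0$ large enough to have $\lambda\ge1$.

Call a $t$-tuple of elements of $\Omega$ \textit{good} if its primes, with their factorizations $\NN\gerp_j-1=m_jk_j$, satisfy the hypotheses of Proposition~\ref{prcover}. We claim that at least half of the tuples are good.

For each $d$, the number of primes that lie in $S$ or have $Dd$-exceptional norm is $O(y^{2s^2+2})$. These primes account for a proportion $O((\log y)/y)$ of~$\Omega$. If $y_0$ is large, at most a quarter of the $t$-tuples contain one.

Next, let $q\mid D$ be a power of a prime $\ell$, and let $\beta\in\Lambda\smallsetminus\Lambda^\ell$. By Lemma~\ref{lprimes}, applied for each~$d$, the element $\beta$ is a $q$th power modulo $\gerp$ for a proportion at most $c_1/q$ of the pairs in~$\Omega$. This property depends only on the class of $\beta$ in $\Lambda/\Lambda^q$, which has $q^\rho$ elements. Hence the proportion of $t$-tuples in which some sub-tuple of length $t_0$ fails the separation condition is at most
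$$
\binom{t}{t_0}\sum_{q>c}q^\rho\left(\frac{c_1}{q}\right)^{t_0}\le2^tc_1^{t_0}\sum_{q>c}\frac1{q^2}\le\frac{2^tc_1^{t_0}}{c}\le\frac14.
$$
This proves the claim.

Let $R(k)$ be the number of pairs in $\Omega$ with cofactor~$k$. Given $d$ and~$k$, there are at most $[\K:\Q]$ choices for~$\gerp$. By~\eqref{esieve},
$$
\sum_kR(k)^2\ll\#\Omega+\frac{\psi(D)^2X}{(\log X)^2}\sum_{\substack{d,d'\le y\\ d\ne d'}}\psi(d)^2\psi(d')^2\psi(|d-d'|)^2.
$$
Each term of the last sum is at most $\psi(d)^6+\psi(d')^6+\psi(|d-d'|)^6$, so the sum is $O(y^2)$. Thus
\begin{equation}
\label{esecond}
\sum_kR(k)^2\ll\lambda X+\lambda^2X\ll\lambda^2X.
\end{equation}

Let $E$ be the set of vectors $(k_1,\ldots,k_t)$ which occur as the cofactors of a good tuple. Each vector arises from at most $R(k_1)\cdots R(k_t)$ tuples. The Cauchy--Schwarz inequality gives
$$
\frac14(\#\Omega)^{2t}\le\#E\cdot\Bigl(\sum_kR(k)^2\Bigr)^t,
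$$
and so $\#E\gg X^t$ by \eqref{efirst} and~\eqref{esecond}. For every vector in~$E$, the product $k_1\cdots k_t$ controls $D$ by Proposition~\ref{prcover}.
\end{proof}

\section{Proofs of the theorems}
\label{sproofs}

We may assume that $y$ exceeds any given constant. Indeed, for bounded~$y$ both theorems become trivial when $C$ is enlarged (in Theorem~\ref{thrigid}, take $Q=N_y$).

\subsection{Proof of Theorem~\ref{thrigid}}

Since $U$ is rigid, $Q$ controls $D$ exactly when the elements of $\ZZ(x)$ in each class modulo $Q$ occupy at most $M$ classes modulo~$D$. Fix a positive integer $u$ with $(1-\theta)^u<\theta$, and put
$$
J:=M^2+1,\qquad y_1:=y^{J^2},\qquad y_2:=(2y_1^A)^{ut},\qquad x:=y_2^{A+3}.
$$
The numbers $y_1$, $y_2$ and $x$ are all $y^{O(1)}$.

Let $W$ be the product of $ut$ integers chosen independently and uniformly in $[y_1^A,2y_1^A)$. Applying Proposition~\ref{prdensity} with $y_1$ to each of $u$ groups of $t$ factors, we obtain
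\begin{equation}
\label{elower}
\Pr(\text{$W$ controls $D$})\ge1-(1-\theta)^u>1-\theta\qquad\text{for every $D\le y_1$}.
\end{equation}
Every value of $W$ is at most~$y_2$. Apply Proposition~\ref{prdensity} with $y_2$ to each of these values, and average over~$W$. We find a positive integer $Q\le(2y_2^A)^t=y^{O(1)}$ such that
\begin{equation}
\label{eupper}
\Pr(\text{$Q$ controls $W$})\ge\theta.
\end{equation}

Suppose that $J$ elements of $\ZZ(x)$ are congruent modulo $Q$ and pairwise incongruent modulo~$N_y$. Each pair of them is incongruent modulo some prime power not exceeding~$y$. Choose one such prime power for each pair, and let $D$ be their least common multiple. Then $D\le y_1$, and the $J$ elements are pairwise incongruent modulo~$D$.

By \eqref{elower} and~\eqref{eupper}, some value of $W$ both controls $D$ and is controlled by~$Q$. Our elements occupy at most $M$ classes modulo this value, and those in each class occupy at most $M$ classes modulo~$D$. Hence $J\le M^2$, a contradiction.

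Thus the elements of $\ZZ(x)$ in a class modulo $Q$ occupy at most $M^2$ classes modulo~$N_y$. It remains to take $C\ge M^2$ so large that $x\le y^C$ and $Q\le y^C$. \qed

\medskip

Corollary~\ref{cor} follows, because $\log N_y\asymp y$ and every profinite zero is congruent modulo $N_y$ to an element of $\ZZ(y^C)$.

\subsection{Proof of Theorem~\ref{thgen}}

We begin with item~\ref{ibox}. Put $x:=y^{2(A+3)}$. Apply Proposition~\ref{prdensity} with $y^2$ in place of~$y$, and average over the primes $D=\ell\le y^2$. We obtain an integer $Q=y^{O(1)}$ that controls $\gg y^2/\log y$ primes~$\ell$.

Suppose that $M+1$ elements of $\ZZ(x)$, with coordinates bounded by $e^y$ in absolute value, are congruent modulo $Q$ and pairwise incongruent modulo every~$G_\PP$. If $h$ is the difference of two of them, then $\phi_\PP(h)$ is a non-zero integral vector with coordinates $O(e^y)$. If $h\in G_\PP+\ell\Z^r$, then $\ell$ divides this vector, and this happens for $O(y)$ primes~$\ell$. As $y$ is large, there is a prime $\ell$ controlled by $Q$ such that our elements are pairwise incongruent modulo every $G_\PP+\ell\Z^r$. Then they cannot be covered by $M$ cosets of these groups, a contradiction.

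In each class modulo~$Q$, choose a maximal family of elements of $\ZZ(x)$ with coordinates bounded by $e^y$ which are pairwise incongruent modulo every~$G_\PP$. It has at most $M$ members. By maximality, the cosets of the groups $G_\PP$ through these members cover all the elements under consideration in that class. In total we use at most $bMQ^r=y^{O(1)}$ cosets.

For item~\ref{iall}, put $y_1:=y^{b(M+1)^2}$ and $x:=y_1^{A+3}$. Choose a positive integer $u\ll\log y$ with $(1-\theta)^uy_1<1$. By Proposition~\ref{prdensity}, a product of $ut$ random integers from $[y_1^A,2y_1^A)$ fails to control a given $D\le y_1$ with probability less than $1/y_1$. Hence some integer $Q=y^{O(\log y)}$ controls every $D\le y_1$.

Suppose that $M+1$ elements of $\ZZ(x)$ are congruent modulo $Q$ and pairwise incongruent modulo every $G_\PP+N_y\Z^r$. Apply the Chinese remainder theorem in $\Z^r/G_\PP$: for each pair and each $\PP$ there is a prime power $q\le y$ such that the pair is incongruent modulo $G_\PP+q\Z^r$. The least common multiple $D$ of these prime powers is at most~$y_1$, and our elements are pairwise incongruent modulo every $G_\PP+D\Z^r$. This is impossible, because $Q$ controls~$D$. Choosing maximal families as before, we cover $\ZZ(x)$ by at most $bMQ^r=y^{O(\log y)}$ cosets of the groups $G_\PP+N_y\Z^r$. \qed

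\subsection{Concluding remarks}

The only property of the coefficients $a_i$ used in the proofs is that they are units at the primes outside~$S$. Both theorems therefore remain true, with the same constants, if non-zero coefficients are prescribed independently modulo each prime. A proof of Skolem's conjecture would have to use the fact that they come from~$\K$.

If $Q$ in Theorem~\ref{thrigid} could be chosen to divide $N_{\lfloor\sqrt y\rfloor}$, iteration would improve the bound in Corollary~\ref{cor} to $(\log\log N_y)^{O(1)}$. Our $Q$ is a product of cofactors $(\NN\gerp-1)/m$, so this would call for many primes $\gerp$ with $\NN\gerp-1$ free of large prime factors, which Proposition~\ref{prdensity} does not supply. We close with the natural next step.

\begin{question}
Does every rigid power sum over a number field have only finitely many profinite zeros?
\end{question}

\end{document}
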